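\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\A}{{\mathfrak{A}}}
\newcommand{\B}{{\mathfrak{B}}}
\newcommand{\D}{{\mathfrak{D}}}
\newcommand{\E}{{\mathfrak{E}}}
\newcommand{\F}{{\mathfrak{F}}}
\newcommand{\G}{{\mathfrak{G}}}
\newcommand{\J}{{\mathfrak{J}}}
\newcommand{\Lip}{{\mathsf{L}}}
\newcommand{\SLip}{{\mathsf{S}}}
\newcommand{\TLip}{{\mathsf{T}}}
\newcommand{\mk}[1]{{\mathsf{mk}_{#1}}}
\newcommand{\Haus}[1]{{\mathsf{Haus}_{#1}}}
\newcommand{\St}{{\mathscr{S}}}
\newcommand{\sa}[1]{{\mathfrak{sa}({#1})}}
\newcommand{\dom}[1]{{\operatorname{dom}({#1})}}
\newcommand{\prop}[1]{{\mathsf{\Lambda}^{\prime}_{#1}}}
\newcommand{\dprop}[1]{{\mathsf{\Lambda}^{\ast}_{#1}}}
\newcommand{\Lqcms}{Leibniz quantum compact metric space}

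\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[A Norm Inequality and the Propinquity]{A Norm Inequality and the Triangle Inequality for the Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere's Gromov-Hausdorff propinquity between {\Lqcms s} is the infimum of the extents of the tunnels which join them. In this paper, we show that the extent of a tunnel is the best constant in an inequality between C*-norms, which answers a question of Rieffel. The estimate behind the triangle inequality for the propinquity then takes two lines. The same inequality gives short proofs that the propinquity is equivalent to the dual propinquity, vanishes only between isometrically isomorphic spaces, and is complete.
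\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantum Gromov-Hausdorff distance \cite{Rieffel00} carries the Gromov-Hausdorff distance \cite{Gromov81} over to the noncommutative metric spaces suggested by Connes \cite{Connes89}. It does not take multiplication into account, and attempts to repair this by allowing only Leibniz seminorms met an obstacle in the triangle inequality, since the Leibniz property may be lost in a quotient \cite{Rieffel10c}. Latr\'emoli\`ere first went around this obstacle by measuring finite paths between spaces \cite{Lat13,Lat13c}. He then removed the paths in \cite{Lat14}. There, two spaces are compared by a single \emph{tunnel}, a third space of which both are quotients, and a tunnel is measured by its \emph{extent}. The main theorem of \cite{Lat14} composes two tunnels so that their extents add, up to an arbitrarily small error. Consequently the infimum of the extents, called the propinquity, satisfies the triangle inequality.

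The proof in \cite{Lat14} relies on Rieffel's theory of bridges and of quotient Lip-norms \cite[Theorem 5.2, Proposition 3.7]{Rieffel00} to show that the composite is a tunnel. Its extent is then estimated in the state space: a state of a direct sum is split in two, the pieces are transported through intermediate states, and the results are recombined by convexity. A second argument of this kind compares the extent with the older notion of length. The composition theorem is surveyed in \cite{Lat15} and extended to modules in \cite{Lat18}, and we know of no essentially different proof.

This paper offers a simpler one. We show that the extent of a tunnel $(\D,\Lip,\pi,\sigma)$ is the least $r\geq 0$ such that
\begin{equation*}
\|d\| \leq \min\{\|\pi(d)\|,\|\sigma(d)\|\} + r\,\Lip(d)
\end{equation*}
for all $d$ in the domain of $\Lip$. Such inequalities can be substituted into one another, and this is all that the composition estimate requires. Moreover, the norm of a direct sum is a maximum, so nothing has to be split or recombined. Besides elementary facts about C*-algebras, we use only the Hahn-Banach theorem and Rieffel's characterization of Lip-norms by total boundedness.

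Half of this description of the extent is known. Rieffel showed that the norm inequality holds whenever the states of a quotient are $r$-dense, first for classical spaces \cite[Key Lemma 4.1]{Rieffel09} and then in general \cite[Proposition 3.1]{Rieffel18}, and Latr\'emoli\`ere uses estimates of the same kind in \cite{Lat13,Lat13c}. Immediately after \cite[Proposition 3.1]{Rieffel18}, Rieffel asks whether the converse holds. It is the converse which lets us compute with norms alone, and we prove it in Lemma (\ref{key-lemma}). The underlying idea is the classical one of measuring the Hausdorff distance between convex sets through their support functions \cite{Hormander55}. The composite tunnel itself is Latr\'emoli\`ere's, and our routine checks of the Leibniz and lifting properties are essentially his.

We first recall the definitions and characterize the extent. We then prove the composition theorem and the triangle inequality, for every appropriate class of tunnels. The last section is not needed for these results. It treats the concluding theorem of \cite{Lat14}, whose coincidence and completeness assertions are obtained there by citing two main theorems of \cite{Lat13c}, and proves it directly from the same norm inequality.

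\section{Extent of Tunnels as a Best Constant}

All C*-algebras and *-morphisms in this paper are unital. We write $\sa{\A}$ for the self-adjoint part of $\A$ and $\St(\A)$ for its state space, and we set $\pi^\ast(\varphi)=\varphi\circ\pi$ for a *-morphism $\pi$. The Jordan and Lie products are $a\circ b=\frac{ab+ba}{2}$ and $\{a,b\}=\frac{ab-ba}{2i}$. A seminorm $\Lip$ defined on a subspace $\dom{\Lip}$ of $\sa{\A}$ is given the value $\infty$ elsewhere on $\sa{\A}$. For $\varphi,\psi,\mu\in\St(\A)$, we put:
\begin{align*}
\mk{\Lip}(\varphi,\psi) &= \sup\{|\varphi(a)-\psi(a)| : \Lip(a)\leq 1\},\\
K(\Lip,\mu) &= \{a\in\sa{\A} : \Lip(a)\leq 1,\ \mu(a)=0\},
\end{align*}
and we denote by $\Haus{\Lip}$ the Hausdorff distance for $\mk{\Lip}$.

\begin{definition}[\cite{Lat13}]
The pair $(\A,\Lip)$ is a \emph{\Lqcms} when:
\begin{enumerate}
\item $\dom{\Lip}$ is a dense Jordan-Lie subalgebra of $\sa{\A}$, and the kernel of $\Lip$ is $\R 1$,
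\item $\mk{\Lip}$ induces the weak* topology on $\St(\A)$,
\item $\Lip(a\circ b)$ and $\Lip(\{a,b\})$ are at most $\|a\|\Lip(b)+\|b\|\Lip(a)$ for all $a,b\in\dom{\Lip}$,
\item $\Lip$ is lower semicontinuous on $\sa{\A}$.
\end{enumerate}
An \emph{isometric isomorphism} from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is a *-isomorphism $h:\A\to\B$ with $\Lip_\B\circ h=\Lip_\A$.
\end{definition}

The one result which we quote from noncommutative metric geometry is the following form of the Arzel\`a-Ascoli theorem.

\begin{theorem}[{\cite[Theorem 1.9]{Rieffel98}, \cite[Proposition 1.3]{Ozawa05}}]\label{aa-thm}
Let $\Lip$ be a seminorm with kernel $\R1$ on a dense subspace of $\sa{\A}$, and let $\mu$ be any state of $\A$. Then $\mk{\Lip}$ induces the weak* topology on $\St(\A)$ if and only if $K(\Lip,\mu)$ is totally bounded in norm.
\end{theorem}

\begin{definition}[\cite{Lat13c}]
A *-epimorphism $\pi:(\D,\Lip_\D)\to(\A,\Lip_\A)$ between {\Lqcms s} is a \emph{quantum isometry} when $\Lip_\A$ is the quotient of $\Lip_\D$, that is, $\Lip_\A(a)=\inf\{\Lip_\D(d): d\in\sa{\D},\ \pi(d)=a\}$ for all $a\in\sa{\A}$. A \emph{tunnel} from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$ is a quadruple $(\D,\Lip,\pi,\sigma)$, where $(\D,\Lip)$ is a {\Lqcms} and $\pi$, $\sigma$ are quantum isometries from it onto $(\A,\Lip_\A)$ and $(\B,\Lip_\B)$, respectively.
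\end{definition}

A seminorm is determined by its open unit ball, so the quotient condition reads:
\begin{equation}\label{ball-eq}
\pi(\{\Lip_\D<1\})=\{\Lip_\A<1\}.
\end{equation}
Hence quantum isometries compose. Their transposes are isometries of state spaces, as the supremum defining $\mk{\Lip}$ may be taken over $\{\Lip<1\}$.

\begin{definition}[\cite{Lat13c,Lat14}]
Let $\tau=(\D,\Lip,\pi,\sigma)$ be a tunnel from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$. Let $X=\pi^\ast(\St(\A))$ and $Y=\sigma^\ast(\St(\B))$, and let $C$ be the closed convex hull of $X\cup Y$. The \emph{extent} of $\tau$ is:
\begin{equation*}
\chi(\tau)=\max\{\Haus{\Lip}(\St(\D),X),\ \Haus{\Lip}(\St(\D),Y)\}.
\end{equation*}
Its \emph{reach} is $\rho(\tau)=\Haus{\Lip}(X,Y)$, its \emph{depth} is $\delta(\tau)=\Haus{\Lip}(\St(\D),C)$, and its \emph{length} is $\lambda(\tau)=\max\{\rho(\tau),\delta(\tau)\}$.
\end{definition}

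If $U,V$ are nonempty sets of states with $\Haus{\Lip}(U,V)\leq r<\infty$, then the definition of $\mk{\Lip}$ gives, for all $d\in\dom{\Lip}$:
\begin{equation}\label{support-eq}
\sup_{\varphi\in U}|\varphi(d)|\leq\sup_{\psi\in V}|\psi(d)|+r\,\Lip(d).
\end{equation}
Our key lemma reverses this implication in the case which we need.

\begin{lemma}\label{key-lemma}
Let $\pi:\D\to\A$ be a *-morphism, let $\Lip$ be a seminorm on a subspace of $\sa{\D}$ with $\Lip(1)=0$, and let $r\in[0,\infty)$. Then $\Haus{\Lip}(\St(\D),\pi^\ast(\St(\A)))\leq r$ if and only if $\|d\|\leq\|\pi(d)\|+r\,\Lip(d)$ for all $d\in\dom{\Lip}$.
\end{lemma}

\begin{proof}
The direct implication is Inequality (\ref{support-eq}). Conversely, assume the norm inequality and let $\varphi\in\St(\D)$. On the graph $\{(\pi(d),d) : d\in\dom{\Lip}\}$, the functional $(\pi(d),d)\mapsto\varphi(d)$ is dominated by the seminorm $(a,d)\mapsto\|a\|+r\,\Lip(d)$ of the real space $\sa{\A}\oplus\dom{\Lip}$. The Hahn-Banach theorem extends it to a functional $(a,d)\mapsto\psi(a)+\omega(d)$ dominated by the same seminorm. Thus:
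\begin{equation*}
\varphi=\psi\circ\pi+\omega\ \text{ on }\dom{\Lip},\qquad |\psi(a)|\leq\|a\|,\qquad|\omega(d)|\leq r\,\Lip(d).
\end{equation*}
Since $\Lip(1)=0$, we have $\omega(1)=0$, so $\psi(1)=1=\|\psi\|$. Hence $\psi$ defines a state of $\A$, and the bound on $\omega$ says that $\mk{\Lip}(\varphi,\psi\circ\pi)\leq r$.
\end{proof}

The lemma allows $\Lip$ to have any kernel containing $1$, so it answers Rieffel's question in the generality in which it is asked in \cite{Rieffel18}. Applied to both maps of a tunnel $\tau=(\D,\Lip,\pi,\sigma)$, it shows that \emph{$\chi(\tau)$ is the least $r\geq0$ for which:}
\begin{equation}\label{extent-eq}
\|d\|\leq\min\{\|\pi(d)\|,\|\sigma(d)\|\}+r\,\Lip(d)\quad\text{for all }d\in\dom{\Lip}.
\end{equation}
As a first application, we recover \cite[Proposition 2.12]{Lat14}.

\begin{proposition}\label{length-prop}
Every tunnel $\tau$ satisfies $\lambda(\tau)\leq\chi(\tau)\leq2\lambda(\tau)$.
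\end{proposition}

\begin{proof}
Every state of $\D$ is within $\chi(\tau)$ of both $X$ and $Y$, which gives the first inequality. By Inequality (\ref{support-eq}), we have $\|d\|\leq\max\{\|\pi(d)\|,\|\sigma(d)\|\}+\delta(\tau)\Lip(d)$, and the two norms in the maximum differ by at most $\rho(\tau)\Lip(d)$. So Inequality (\ref{extent-eq}) holds with $r=\delta(\tau)+\rho(\tau)\leq 2\lambda(\tau)$.
\end{proof}

\section{Composition of Tunnels and the Triangle Inequality}

We now prove the main theorem of \cite{Lat14}.

\begin{theorem}[{\cite[Theorem 3.1]{Lat14}}]\label{composition-thm}
Let $\tau_1=(\D_1,\Lip_1,\pi_1,\sigma_1)$ be a tunnel from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$, let $\tau_2=(\D_2,\Lip_2,\pi_2,\sigma_2)$ be a tunnel from $(\B,\Lip_\B)$ to $(\E,\Lip_\E)$, and let $\varepsilon>0$. Denote by $\eta_1,\eta_2$ the coordinate maps of $\D_1\oplus\D_2$, and define on $\sa{\D_1\oplus\D_2}$:
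\begin{equation*}
\Lip(d_1,d_2)=\max\left\{\Lip_1(d_1),\ \Lip_2(d_2),\ \varepsilon^{-1}\|\sigma_1(d_1)-\pi_2(d_2)\|\right\}.
\end{equation*}
Then $(\D_1\oplus\D_2,\Lip)$ is a {\Lqcms}, the maps $\eta_1^\ast$ and $\eta_2^\ast$ are isometries of state spaces, and $\tau_1\circ_\varepsilon\tau_2=(\D_1\oplus\D_2,\Lip,\pi_1\circ\eta_1,\sigma_2\circ\eta_2)$ is a tunnel from $(\A,\Lip_\A)$ to $(\E,\Lip_\E)$ with:
\begin{equation*}
\chi(\tau_1\circ_\varepsilon\tau_2)\leq\chi(\tau_1)+\chi(\tau_2)+\varepsilon.
\end{equation*}
\end{theorem}

\begin{proof}
The seminorm $\Lip$ is lower semicontinuous, with domain $\dom{\Lip_1}\times\dom{\Lip_2}$ and kernel $\R1$. With $\alpha=\sigma_1\circ\eta_1$ and $\beta=\pi_2\circ\eta_2$, we have:
\begin{equation*}
(\alpha-\beta)(xy)=\alpha(x)\,(\alpha-\beta)(y)+(\alpha-\beta)(x)\,\beta(y),
\end{equation*}
so the third term in $\Lip$ satisfies the Leibniz inequalities, as the first two do. Fix $\mu\in\St(\B)$. If $\Lip(d)\leq1$ and $\mu(\alpha(d))=0$, then $|\mu(\beta(d))|\leq\varepsilon$. Hence $K(\Lip,\mu\circ\alpha)$ lies in the totally bounded set $K(\Lip_1,\mu\circ\sigma_1)\times\left(K(\Lip_2,\mu\circ\pi_2)+[-\varepsilon,\varepsilon]1\right)$. By Theorem (\ref{aa-thm}), $(\D_1\oplus\D_2,\Lip)$ is a {\Lqcms}.

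If $\Lip_1(d_1)<1$, then Equation (\ref{ball-eq}) for $\sigma_1$ and $\pi_2$ provides $d_2$ with $\pi_2(d_2)=\sigma_1(d_1)$ and $\Lip_2(d_2)<1$, so that $\Lip(d_1,d_2)<1$. As $\Lip_1\circ\eta_1\leq\Lip$, the map $\eta_1$ is a quantum isometry, and by symmetry so is $\eta_2$. Therefore $\eta_1^\ast,\eta_2^\ast$ are isometries and $\tau_1\circ_\varepsilon\tau_2$ is a tunnel.

Last, let $l=\Lip(d_1,d_2)<\infty$. By Inequality (\ref{extent-eq}) for $\tau_1$ and $\tau_2$:
\begin{align*}
\|d_1\|&\leq\|\sigma_1(d_1)\|+\chi(\tau_1)\,l\leq\|d_2\|+(\chi(\tau_1)+\varepsilon)\,l,\\
\|d_2\|&\leq\|\sigma_2(d_2)\|+\chi(\tau_2)\,l.
\end{align*}
So $\|(d_1,d_2)\|\leq\|\sigma_2(d_2)\|+(\chi(\tau_1)+\chi(\tau_2)+\varepsilon)\,l$. By symmetry, the same holds with $\pi_1(d_1)$ in place of $\sigma_2(d_2)$, and Lemma (\ref{key-lemma}) gives the bound on the extent.
\end{proof}

\begin{remark}
The same proof yields a composition with no error term. Let $\J$ consist of the pairs in $\dom{\Lip_1}\times\dom{\Lip_2}$ with $\sigma_1(d_1)=\pi_2(d_2)$. Replace $\D_1\oplus\D_2$ by the closure of $\J+i\J$, omit the third term of $\Lip$, and read $\varepsilon$ as $0$. The lifts chosen above lie in $\J$, and each $\eta_j$ remains onto because its range is closed and dense. We obtain a tunnel of extent at most $\chi(\tau_1)+\chi(\tau_2)$.
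\end{remark}

The propinquity depends on a choice of the tunnels which are allowed.

\begin{definition}[\cite{Lat14}]
Let $\mathcal{C}$ be a nonempty class of {\Lqcms s}. A class $\mathcal{T}$ of tunnels between members of $\mathcal{C}$ is \emph{appropriate} for $\mathcal{C}$ when:
\begin{enumerate}
\item any two members of $\mathcal{C}$ are joined by a tunnel in $\mathcal{T}$,
\item $\mathcal{T}$ contains $(\A,\Lip_\A,\mathrm{id},h)$ and $(\B,\Lip_\B,h^{-1},\mathrm{id})$ for each isometric isomorphism $h:(\A,\Lip_\A)\to(\B,\Lip_\B)$ between members of $\mathcal{C}$,
\item if $(\D,\Lip,\pi,\sigma)\in\mathcal{T}$, then $(\D,\Lip,\sigma,\pi)\in\mathcal{T}$,
\item if $\tau_1,\tau_2\in\mathcal{T}$ and $\tau_1$ ends where $\tau_2$ starts, then $\tau_1\circ_\varepsilon\tau_2\in\mathcal{T}$ for some arbitrarily small values of $\varepsilon>0$.
\end{enumerate}
The \emph{propinquity} $\prop{\mathcal{T}}(\A,\B)$ is then the infimum of the extents of the tunnels in $\mathcal{T}$ from $(\A,\Lip_\A)$ to $(\B,\Lip_\B)$. We omit the seminorms from this notation.
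\end{definition}

\begin{theorem}[{\cite[Theorem 3.7]{Lat14}}]\label{triangle-thm}
If $\mathcal{T}$ is appropriate for $\mathcal{C}$, then for all $(\A,\Lip_\A)$, $(\B,\Lip_\B)$ and $(\E,\Lip_\E)$ in $\mathcal{C}$:
\begin{equation*}
\prop{\mathcal{T}}(\A,\E)\leq\prop{\mathcal{T}}(\A,\B)+\prop{\mathcal{T}}(\B,\E).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\tau_1,\tau_2\in\mathcal{T}$ go from $\A$ to $\B$ and from $\B$ to $\E$. Theorem (\ref{composition-thm}) gives $\prop{\mathcal{T}}(\A,\E)\leq\chi(\tau_1)+\chi(\tau_2)+\varepsilon$ for arbitrarily small $\varepsilon$. Take the infimum over $\varepsilon$, $\tau_1$ and $\tau_2$.
\end{proof}

\section{Coincidence and Completeness for the Propinquity}

We conclude with the remaining assertions of \cite[Theorem 3.8]{Lat14}. The \emph{dual propinquity} $\dprop{\mathcal{T}}(\A,\B)$ of \cite{Lat13c} is the infimum of $\sum_j\lambda(\tau_j)$ over all \emph{journeys}, that is, finite sequences of consecutive tunnels $\tau_j\in\mathcal{T}$ leading from $\A$ to $\B$.

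In a {\Lqcms}, the set $K(\Lip,\mu)$ is closed and totally bounded, hence compact. So, for each $R>0$, is the set $\{a:\Lip(a)\leq R,\ \|a\|\leq R\}$, which is closed in $R\,K(\Lip,\mu)+[-R,R]1$. We combine this compactness with limits along an ultrafilter, a tool used for quantum metric spaces by Guido and Isola \cite{Guido06}.

\begin{theorem}
If $\mathcal{T}$ is appropriate for $\mathcal{C}$, then $\prop{\mathcal{T}}$ is a metric on $\mathcal{C}$ up to isometric isomorphism, and $\dprop{\mathcal{T}}\leq\prop{\mathcal{T}}\leq2\dprop{\mathcal{T}}$.
\end{theorem}

\begin{proof}
By the definition of an appropriate class, $\prop{\mathcal{T}}$ is finite, symmetric, and zero between isometrically isomorphic spaces. Theorem (\ref{triangle-thm}) is the triangle inequality. A tunnel is a journey, so $\dprop{\mathcal{T}}\leq\prop{\mathcal{T}}$ by Proposition (\ref{length-prop}). The same proposition and the triangle inequality give $\prop{\mathcal{T}}(\A,\B)\leq\sum_j\chi(\tau_j)\leq2\sum_j\lambda(\tau_j)$ for every journey from $\A$ to $\B$, so $\prop{\mathcal{T}}\leq2\dprop{\mathcal{T}}$.

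Now let $(\D_n,\Lip_n,\pi_n,\sigma_n)_{n\geq1}$ be tunnels from $\A$ to $\B$ whose extents tend to $0$, and fix a free ultrafilter $\mathcal{U}$ on the positive integers. The sequences $d=(d_n)$ with $d_n\in\sa{\D_n}$ and with $\|d_n\|$ and $\Lip_n(d_n)$ bounded form a Jordan-Lie algebra $\J$. By compactness, the norm limits
\begin{equation*}
\alpha(d)=\lim_{\mathcal{U}}\pi_n(d_n)\in\dom{\Lip_\A}\quad\text{and}\quad\beta(d)=\lim_{\mathcal{U}}\sigma_n(d_n)\in\dom{\Lip_\B}
\end{equation*}
exist, and they define Jordan-Lie morphisms on $\J$. By Inequality (\ref{extent-eq}), we have $\|\alpha(d)\|=\lim_{\mathcal{U}}\|d_n\|=\|\beta(d)\|$.

Each $a\in\dom{\Lip_\A}$ has lifts $d_n$ through $\pi_n$ with $\Lip_n(d_n)\leq\Lip_\A(a)+\frac1n$, and these are bounded in norm by Inequality (\ref{extent-eq}). Thus $d\in\J$ and $\alpha(d)=a$, while $\Lip_\B(\beta(d))\leq\Lip_\A(a)$ by lower semicontinuity. The same holds with $\A$ and $\B$ exchanged. So $h:\alpha(d)\mapsto\beta(d)$ is a well-defined, norm-preserving Jordan-Lie isomorphism from $\dom{\Lip_\A}$ onto $\dom{\Lip_\B}$ with $\Lip_\B\circ h=\Lip_\A$. Its extension by continuity and complex linearity is multiplicative, since $ab=a\circ b+i\{a,b\}$, and is thus an isometric isomorphism.
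\end{proof}

For completeness, we keep the plan of \cite[Section 6]{Lat13c}, where the limit is an algebra of sequences modulo null sequences. We glue the tunnels exactly, and Lemma (\ref{key-lemma}) spares us any analysis of the state space of that algebra.

\begin{theorem}
The class of all tunnels is appropriate for the class of all {\Lqcms s}. The associated propinquity $\prop{}$ is complete, and $\prop{}(\A,\B)$ is at most the larger of the diameters of $(\St(\A),\mk{\Lip_\A})$ and $(\St(\B),\mk{\Lip_\B})$.
\end{theorem}

\begin{proof}
Let $R$ exceed both diameters. We use the standard seminorm
\begin{equation*}
\Lip(a,b)=\max\{\Lip_\A(a),\ \Lip_\B(b),\ R^{-1}\|a\otimes1-1\otimes b\|\}
\end{equation*}
on $\sa{\A\oplus\B}$, with the minimal tensor norm. The first paragraph of the proof of Theorem (\ref{composition-thm}) only requires two *-morphisms into a common algebra, so $(\A\oplus\B,\Lip)$ is a {\Lqcms}. If $\Lip_\A(a)<1$ and $\mu\in\St(\A)$, then $\|a-\mu(a)1\|<R$, so $\Lip(a,\mu(a)1)<1$. By symmetry, both coordinate maps are quantum isometries. As $\bigl|\|a\|-\|b\|\bigr|\leq R\,\Lip(a,b)$, the resulting tunnel has extent at most $R$. This proves the diameter bound and, with Theorem (\ref{composition-thm}), appropriateness.

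After passing to a subsequence of a Cauchy sequence $(\A_n,\Lip_n)_{n\geq1}$, we have tunnels $\tau_n=(\D_n,\SLip_n,\pi_n,\sigma_n)$ from $\A_n$ to $\A_{n+1}$ with summable extents. It suffices to find a limit for this subsequence. Put $r_N=\sum_{n\geq N}\chi(\tau_n)$. Let $\J_N$ consist of the sequences $d=(d_n)_{n\geq N}$, with $d_n\in\sa{\D_n}$, such that:
\begin{equation*}
\sigma_n(d_n)=\pi_{n+1}(d_{n+1})\text{ for all }n\geq N\quad\text{and}\quad\TLip_N(d):=\sup_{n\geq N}\SLip_n(d_n)<\infty.
\end{equation*}
Write $p_N(d)=\pi_N(d_N)$. By Inequality (\ref{extent-eq}), the numbers $\|\pi_n(d_n)\|$ and $\|\pi_{n+1}(d_{n+1})\|$ both lie between $\|d_n\|-\chi(\tau_n)\TLip_N(d)$ and $\|d_n\|$. Summing these errors, we see that $\|d_n\|$ converges and that:
\begin{equation}\label{chain-eq}
\|d\|:=\sup_{n\geq N}\|d_n\|\leq\min\left\{\|p_N(d)\|,\ \lim_{n}\|d_n\|\right\}+r_N\TLip_N(d).
\end{equation}

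The closure $\G_N$ of $\J_N+i\J_N$ in $\prod_{n\geq N}\D_n$ is a C*-algebra. On its self-adjoint part, the supremum $\TLip_N$ is lower semicontinuous and Leibniz, with dense domain $\J_N$ and kernel $\R1$. Fix $\mu\in\St(\A_N)$ and let $K=K(\TLip_N,\mu\circ p_N)$. Since $p_N(K)\subseteq K(\Lip_N,\mu)$, the set $K$ is bounded by Inequality (\ref{chain-eq}), so its image in each $\D_n$ is totally bounded. For $d,e\in K$ and $M\geq N$, Inequality (\ref{chain-eq}) applied to the tail of $d-e$ in $\J_M$ gives:
\begin{equation*}
\|d-e\|\leq\max_{N\leq n\leq M}\|d_n-e_n\|+2r_M.
\end{equation*}
Hence $K$ is totally bounded, and $(\G_N,\TLip_N)$ is a {\Lqcms}.

If $\Lip_N(a)<c<1$, then lifting through one tunnel after another produces $d\in\J_N$ with $p_N(d)=a$ and $\TLip_N(d)\leq c$. As $\Lip_N\circ p_N\leq\TLip_N$ and $p_N$ has closed range, $p_N$ is a quantum isometry. Lifting one step backward shows likewise that $\{\TLip_{N+1}<1\}$ is the set of tails of elements of $\{\TLip_N<1\}$. Let $q$ be the quotient map onto $\prod_n\D_n/\bigoplus_n\D_n$, which ignores initial terms and satisfies $\|q(d)\|=\limsup_n\|d_n\|$. Then $q(\{\TLip_N<1\})$ does not depend on $N$. Therefore, neither do the C*-algebra $\F=q(\G_N)$ and the quotient $\Lip_\infty$ of $\TLip_N$ on $\sa{\F}$. The domain $q(\J_N)$ of $\Lip_\infty$ is a dense Jordan-Lie subalgebra.

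Fix $\nu\in\St(\F)$. The compact set $q(K(\TLip_1,\nu\circ q))$ lies in $K(\Lip_\infty,\nu)$ and contains $tK(\Lip_\infty,\nu)$ for all $t\in(0,1)$. So the two sets are equal, and $K(\Lip_\infty,\nu)$ is compact. It follows that $\Lip_\infty$ has kernel $\R1$, that $\{\Lip_\infty\leq1\}=K(\Lip_\infty,\nu)+\R1$ is closed, and that $\mk{\Lip_\infty}$ induces the weak* topology.

If $\Lip_\infty(x)<l$ and $\Lip_\infty(y)<m$, lift $x,y$ to $d,e\in\J_N$ with $\TLip_N(d)<l$ and $\TLip_N(e)<m$. By Inequality (\ref{chain-eq}):
\begin{equation*}
\Lip_\infty(x\circ y)\leq\TLip_N(d\circ e)\leq(\|x\|+r_Nl)\,m+(\|y\|+r_Nm)\,l,
\end{equation*}
and similarly for $\{x,y\}$. Letting $N$ tend to infinity, and then $l,m$ decrease to $\Lip_\infty(x),\Lip_\infty(y)$, we obtain the Leibniz inequalities.

Thus $(\F,\Lip_\infty)$ is a {\Lqcms}, and $(\G_N,\TLip_N,p_N,q)$ is a tunnel from $\A_N$ to $\F$. By Inequality (\ref{chain-eq}) and Lemma (\ref{key-lemma}), its extent is at most $r_N$, which tends to $0$.
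\end{proof}

\begin{thebibliography}{99}

\bibitem{Connes89} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{Gromov81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--78.

\bibitem{Guido06} D. Guido and T. Isola, \emph{The problem of completeness for Gromov-Hausdorff metrics on C*-algebras}, J. Funct. Anal. \textbf{233} (2006), 173--205; arXiv:math/0502013.

\bibitem{Hormander55} L. H\"ormander, \emph{Sur la fonction d'appui des ensembles convexes dans un espace localement convexe}, Ark. Mat. \textbf{3} (1955), 181--186.

\bibitem{Lat13} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff propinquity}, Trans. Amer. Math. Soc. \textbf{368} (2016), 365--411; arXiv:1302.4058.

\bibitem{Lat13c} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), 303--351; arXiv:1311.0104.

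\bibitem{Lat14} F. Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov-Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017), 297--313; arXiv:1404.6330.

\bibitem{Lat15} F. Latr\'emoli\`ere, \emph{Quantum metric spaces and the Gromov-Hausdorff propinquity}, arXiv:1506.04341.

\bibitem{Lat18} F. Latr\'emoli\`ere, \emph{The dual modular Gromov-Hausdorff propinquity and completeness}, arXiv:1811.04534.

\bibitem{Ozawa05} N. Ozawa and M. A. Rieffel, \emph{Hyperbolic group C*-algebras and free-product C*-algebras as compact quantum metric spaces}, Canad. J. Math. \textbf{57} (2005), 1056--1079.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rieffel00} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 796, 1--65; arXiv:math/0011063.

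\bibitem{Rieffel09} M. A. Rieffel, \emph{Vector bundles and Gromov-Hausdorff distance}, J. K-Theory \textbf{5} (2010), 39--103; arXiv:math/0608266.

\bibitem{Rieffel10c} M. A. Rieffel, \emph{Leibniz seminorms for ``Matrix algebras converge to the sphere''}, in Quanta of Maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 543--578.

\bibitem{Rieffel18} M. A. Rieffel, \emph{Vector bundles for ``Matrix algebras converge to the sphere''}, J. Geom. Phys. \textbf{132} (2018), 181--204; arXiv:1711.04054.

\end{thebibliography}

\end{document}
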